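\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{numfirst}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{.5em}%
{\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{numfirstrm}{\topsep}{\topsep}{}{}{\bfseries}{.}{.5em}%
{\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{numfirst}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{numfirstrm}
\newtheorem{defi}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\def\R{\mathbb{R}}
\def\X{\mathcal{X}}
\def\s{\sigma}
\def\om{\omega}

\title{\sc Boson stars with prescribed angular momenta and nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For the static, spherically symmetric Einstein--Klein--Gordon equations with
$k$ multiplets of free complex scalar fields, we show that regular,
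asymptotically flat solutions exist with arbitrarily assigned boson masses,
angular momenta, numbers of nodes and central amplitudes. In place of the
amplitudes, one can assign the central redshift and the ratios of the particle
numbers. No smallness is required. This proves the existence of $\ell$--boson
stars and of multi--$\ell$, multi--state boson stars in general relativity. We
also show that, when the lapse is increasing, the compactness $2M(r)/r$ is
bounded by an absolute constant smaller than one.
\end{abstract}

\section{Introduction}

This paper deals with the solutions, regular at $r=0$ and asymptotically flat,
of the system
\begin{gather}
-\Big(\frac{r^2a}{\s}\,\phi_i'\Big)'+\s\,(\mu_i^2r^2+L_i)\,\phi_i
 =\om_i^2\,\frac{\s r^2}{a}\,\phi_i,\qquad i=1,\dots,k,\label{eq:kg}\\
(rA)'=1-r^2(K+G+V+S),\label{eq:e1}\\
A\Big(1+\frac{ra'}{a}\Big)=1+r^2(K+G-V-S),\label{eq:e2}
\end{gather}
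where $\s=\sqrt{a/A}$, $L_i=\ell_i(\ell_i+1)$, and $K,G,V,S$ are the sums over
$i$ of
\[
K_i=\frac{\om_i^2\phi_i^2}{a},\qquad G_i=A\phi_i'^2,\qquad
V_i=\mu_i^2\phi_i^2,\qquad S_i=\frac{L_i\phi_i^2}{r^2}.
\]
The masses $\mu_i>0$ and the integers $\ell_i\geq0$ are given. The functions
$a,A,\phi_i$ and the frequencies $\om_i$ are unknown.

The case $k=1$, $\ell_1=0$ is that of the classical boson stars, found
numerically in \cite{kaup,rb}. Bizo\'n and Wasserman \cite{bw} proved, by a
one--dimensional shooting argument, that in this case there is a solution for
each number of nodes and each value larger than one of
$\om_1/(\mu_1\sqrt{a(0)})$. Solutions with $k=1$ and $\ell_1\geq1$, called
$\ell$--boson stars, were computed by Alcubierre et al.\ \cite{ell}. These
authors proved local existence near the centre, and left open the extension of
the theorem of \cite{bw} to $\ell\geq1$. Solutions with $k\geq2$ were computed
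in \cite{multi,semi}. To our knowledge, no existence proof was available for
either family.

We prove existence for every $k$ and every choice of the $\mu_i$ and $\ell_i$.
The number of zeros of each $\phi_i$ can be assigned, together with its
amplitude at the centre (Theorem \ref{teo:ampl}). Alternatively, we can assign
the central redshift, however large, and the proportions in which the states are
occupied (Theorem \ref{teo:red}).

We freeze the metric, select an eigenfunction of each equation in
\eqref{eq:kg}, and rebuild the metric from these eigenfunctions. Wolkowisky
\cite{wol} used such a scheme, with a fixed point theorem, for the Hartree
equations. Here there is a new obstacle: solving \eqref{eq:e1} with a given
source may produce a zero of $A$, that is, a horizon. We therefore use two other
combinations of the Einstein equations, which preserve the monotonicity of $a$
and $\s$, and we give each of them its own coupling constant. At a fixed point,
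the Bianchi identity forces the two constants to coincide. To prescribe the
amplitudes we also need estimates that are uniform in the redshift (Theorem
\ref{teo:bounds}).

System \eqref{eq:kg}--\eqref{eq:e2} describes a self--gravitating mixture of
bosons. Consider the metric and the complex fields
\[
g=-a\,dt^2+\frac{dr^2}{A}+r^2d\Omega^2,\qquad
\Phi_{ij}=\frac{e^{\imath\om_it}}{\sqrt{2\ell_i+1}}\,\phi_i(r)\,Y_{\ell_ij},
\quad |j|\leq\ell_i,
\]
where the $Y_{\ell j}$ are the spherical harmonics. The total stress--energy
tensor is spherically symmetric and, in geometric units, the
Einstein--Klein--Gordon equations reduce to \eqref{eq:kg}--\eqref{eq:e2} (see
\cite{ell}). With equal masses, the same system governs the static, spherically
symmetric states with a definite number of particles in semiclassical gravity,
when the stress--energy tensor is normal ordered \cite{semi}.

For the Newtonian limit, $\ell$-- and multi--$\ell$--boson stars have recently
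been obtained by Ch\'avez Nambo and Sarbach \cite{cs}, through constrained
minimization. Concerning upper bounds for $2M(r)/r=1-A$, we refer to
\cite{buch,and}. Those results assume a non negative radial pressure, whereas
the radial pressure of an $\ell$--boson star with $\ell\geq1$ is negative near
the centre. A numerical study of the compactness for large $\ell$ is in
\cite{extreme}.

\section{Preliminaries and main results}

We fix once and for all $k\geq1$, the $\mu_i$, the $\ell_i$, and integers
$n_i\geq0$. We set $\phi^2=\sum_i\phi_i^2$ and
\[
p_i=K_i+G_i-V_i-S_i,\qquad p=\sum_ip_i,\qquad m=\frac{r^2a'}{2\s}.
\]
Up to normalization, $p$ is the radial pressure and $m$ is the Komar mass.
Equation \eqref{eq:kg} can be written as
\[
(P\phi_i')'=W_i\phi_i,\qquad P=\frac{r^2a}{\s},\qquad
W_i=\s\Big(L_i+\mu_i^2r^2-\frac{\om_i^2r^2}{a}\Big).
\]

\begin{defi}\label{def:star}
A \emph{star} is a solution of \eqref{eq:kg}--\eqref{eq:e2}, with $a$ and $A$
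positive on $[0,\infty)$ and $0<\om_i<\mu_i$, such that:
\begin{enumerate}
\item $a$, $(1-A)/r^2$ and $\phi_i/r^{\ell_i}$ are smooth functions of
$r^2\in[0,\infty)$, and the \emph{amplitudes}
$b_i=\lim_{r\to0}\phi_i/r^{\ell_i}$ are positive;
\item as $r\to\infty$, $a$ and $A$ tend to $1$, and $\phi_i,\phi_i'$ decay
exponentially;
\item $\phi_i$ has exactly $n_i$ zeros in $(0,\infty)$.
\end{enumerate}
A star is \emph{monotone} if $a'\geq0$. Its central redshift is $1/s-1$, where
$s=\sqrt{a(0)}$, and its particle numbers are proportional to
\[
Q_i=\om_i\int_0^\infty\frac{\s r^2}{a}\,\phi_i^2\,dr.
\]
\end{defi}

By the first condition, $g$ and the $\Phi_{ij}$ are smooth on $\R\times\R^3$. By
the second one, the total mass is finite.

\begin{example}
For $k=1$ we have the $\ell$--boson stars, and for $\ell_1=\dots=\ell_k=0$ the
multi--state boson stars. The choice $k=3$, with $(\ell_i,n_i)$ equal to
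$(0,0)$, $(0,1)$ and $(1,0)$, gives five complex fields, which fill the shells
$1s$, $2s$ and $2p$.
\end{example}

The next lemma contains the form of the Bianchi identity that we shall use. It
does not assume the Einstein equations.

\begin{lemma}\label{lem:id}
Let $a\in C^1(0,\infty)$ and $\s\in C(0,\infty)$ be positive, let $A=a/\s^2$,
and let \eqref{eq:kg} hold. Then
\begin{equation}\label{eq:cons}
(r^2p_i)'=2r(2K_i-V_i)-r(K_i+G_i)\Big(2+\frac{ra'}{a}\Big).
\end{equation}
If $\s$ and $m$ are of class $C^1$ and $\kappa\in\R$, the function
$D=A(1+ra'/a)-1-\kappa r^2p$ satisfies
\begin{equation}\label{eq:bianchi}
D'=\frac{2}{r\s}\big[m'-\kappa\s r^2(2K-V)\big]
 +\Big(2+\frac{ra'}{a}\Big)\Big[\kappa r(K+G)-\frac{A\s'}{\s}\Big].
\end{equation}
\end{lemma}

\begin{proof}
Write $r^2G_i=(P\phi_i')^2/(r^2a)$ and differentiate $r^2p_i$. The terms
containing $\phi_i\phi_i'$ cancel, and \eqref{eq:cons} remains. Next,
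$A(1+ra'/a)=a/\s^2+2m/(r\s)$, and the derivative of this function is
$2m'/(r\s)-(2+ra'/a)A\s'/\s$. Together with \eqref{eq:cons}, this gives
\eqref{eq:bianchi}.
\end{proof}

Subtracting \eqref{eq:e1} from \eqref{eq:e2}, and then using \eqref{eq:bianchi}
with $\kappa=1$, we find that every star satisfies
\begin{equation}\label{eq:two}
\s'=\frac{\s r}{A}\,(K+G),\qquad m'=\s r^2(2K-V).
\end{equation}
Conversely, \eqref{eq:e2} and the first equation in \eqref{eq:two} imply
\eqref{eq:e1}.

\begin{lemma}\label{lem:centre}
Fix $s_0,\gamma\in(0,1]$ and $\Lambda>0$. Let $s\in[s_0,1]$,
$0\leq\om_i\leq\mu_i$, and let $a,\s:[0,1]\to[s_0^2,1]$ be continuous, with
$|a-s^2|+|\s-s|\leq\Lambda r^\gamma$. Then \eqref{eq:kg} has a solution $\psi_i$
such that
\[
r^{-\ell_i}\psi_i\to1,\qquad r^{1-\ell_i}\psi_i'\to\ell_i\qquad\text{as }r\to0.
\]
These limits are uniform with respect to $(s,\om_i,a,\s)$, and $\psi_i$ depends
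continuously on these data, in the uniform norm. Every solution in $L^2(0,1)$ is
a multiple of $\psi_i$.
\end{lemma}

\begin{proof}
We omit the index. The vector $Z=r^{-\ell}\big(\psi,\,P\psi'/(sr)\big)$ has to
solve
\[
rZ'=(\mathsf M+\mathsf E(r))Z,\qquad
\mathsf M=\begin{pmatrix}-\ell&1\\ L&-\ell-1\end{pmatrix},\qquad
|\mathsf E(r)|\leq Cr^\gamma.
\]
The eigenvalues of $\mathsf M$ are $0$, with eigenvector $(1,\ell)$, and
$-2\ell-1$. Hence $(r/\xi)^{\mathsf M}$ is bounded for $\xi\leq r$, and the
Volterra equation
\[
Z(r)=(1,\ell)+\int_0^r(r/\xi)^{\mathsf M}\,\mathsf E(\xi)Z(\xi)\,\frac{d\xi}{\xi}
\]
is solved by successive approximations, uniformly in the data. A second solution
near $r=0$ is $\psi\int_r^{r_0}d\xi/(P\psi^2)$. It is asymptotic to a positive
multiple of $r^{-\ell-1}$, so it is not in $L^2(0,1)$.
\end{proof}

We can now state our results.

\begin{teo}\label{teo:ampl}
For every $b\in(0,\infty)^k$ there exists a monotone star with amplitudes
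$b_1,\dots,b_k$.
\end{teo}

\begin{teo}\label{teo:red}
For every $s\in(0,1)$ and $q\in(0,\infty)^k$ there exists a monotone star such
that $a(0)=s^2$ and $(Q_1,\dots,Q_k)$ is a multiple of $q$.
\end{teo}

\begin{teo}\label{teo:bounds}
There are an absolute constant $N_0>0$, and a constant $C_0$ depending only on
$k$ and on the $\mu_i,\ell_i,n_i$, such that every monotone star satisfies
\[
A\geq N_0^2\quad\text{on }[0,\infty),\qquad\log\frac1s\leq C_0(1+|b|^2).
\]
\end{teo}

\section{Estimates for bounded redshift}\label{sec:bdd}

In this section $s_0\in(0,1/2]$ is fixed and $\gamma=s_0^3$. The letters $c,C$
denote positive constants depending only on $s_0$, $k$ and the
$\mu_i,\ell_i,n_i$.

Given $c_0\in(0,1]$ and $\Lambda\geq2$, let $\X$ be the set of pairs $(f,h)$ of
continuous, non increasing functions on $[0,\infty)$ that vanish at infinity and
satisfy
\[
f(0)=h(0)=1,\qquad f(r)\geq\frac{c_0}{1+r},\qquad
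2-f(r)-h(r)\leq\Lambda r^\gamma.
\]
This set is convex and closed in the uniform norm. It contains $(f_0,f_0)$,
where $f_0(r)=1/(1+r)$. To $s\in[s_0,1)$ and $(f,h)\in\X$ we associate
\[
a=1-(1-s^2)f,\qquad\s=1-(1-s)h,\qquad A=a/\s^2.
\]
Thus $a$ is non decreasing, $s_0^2\leq a\leq1$, $s_0\leq\s\leq1$, $A(0)=1$, and
Lemma \ref{lem:centre} applies. We denote by $H^1_r$ the space of radial
functions in $H^1(\R^3)$. By Hardy's inequality, its elements belong to
$L^2(0,\infty)$.

\begin{lemma}\label{lem:eigen}
For $s\in[s_0,1)$ and $(f,h)\in\X$, the $(n_i+1)$--th eigenvalue $\om_i^2$ of
\eqref{eq:kg} in $H^1_r$ exists and is simple, and $s_0\mu_i\leq\om_i<\mu_i$.
Its eigenfunction has exactly $n_i$ zeros in $(0,\infty)$. The eigenvalue and
the eigenspace depend continuously on $(s,f,h)$. Moreover, for each $s_1<1$
there is $\delta>0$, independent of $(f,h)\in\X$, such that
\begin{equation}\label{eq:gap}
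\om_i^2\leq(1-2\delta)\mu_i^2\qquad\text{whenever }s\leq s_1.
\end{equation}
\end{lemma}

\begin{proof}
We omit the index. The problem is associated with the forms
\[
\mathfrak q(u)=\int_0^\infty\big[Pu'^2+\s(\mu^2r^2+L)u^2\big],\qquad
\mathfrak w(u)=\int_0^\infty\frac{\s r^2}{a}\,u^2,
\]
which satisfy $\mathfrak q\geq s_0^2\mu^2\mathfrak w$ and
\[
\mathfrak q(u)-\mu^2\mathfrak w(u)=\int_0^\infty\big[Pu'^2+\s Lu^2\big]
 -\mu^2\int_0^\infty\frac{\s r^2}{a}\,(1-a)\,u^2.
\]
Since $a\to1$ at infinity, the last term is compact on $H^1_r$. So the essential
spectrum is contained in $[\mu^2,\infty)$.

Take $u(r)=\eta(r/R)$, with $R\geq1$ and $\eta$ in a fixed subspace of
$C_c^\infty(1,2)$ of dimension $n+1$. Then
\[
\mathfrak q(u)-\mu^2\mathfrak w(u)\leq
 \big(CR^{-2}-c\,c_0(1-s^2)R^{-1}\big)\,\mathfrak w(u).
\]
For $R$ large, the min--max principle gives $n+1$ eigenvalues below $\mu^2$, and
also \eqref{eq:gap}. They are simple by Lemma \ref{lem:centre}.

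We now use the oscillation theorem for singular Sturm--Liouville operators that
are bounded below \cite[Chapter 14]{weid}: the eigenfunction of the $(n+1)$--th
eigenvalue below the essential spectrum has exactly $n$ interior zeros. Finally,
both forms depend continuously in norm on $(s,f,h)$. Hence so do an isolated
simple eigenvalue and its eigenspace.
\end{proof}

From now on $\phi_i$ is any non zero eigenfunction given by this lemma. We write
\[
\nu(r)=\int_0^r\xi^2\phi^2\,d\xi,\qquad
I(r)=\int_r^\infty\frac{\nu}{\xi^2}\,d\xi
 =\int_0^\infty\frac{\xi^2\phi^2}{\max(r,\xi)}\,d\xi,
\]
and, in view of \eqref{eq:two},
\[
\hat m(r)=\int_0^r\s\xi^2(2K-V)\,d\xi,\qquad F=\frac{2\s\hat m}{r^2},\qquad
H=\frac{\s r}{A}\,(K+G).
\]
It is essential that the constants in the next two lemmas do not depend on
$c_0$, $\Lambda$ or $s\in[s_0,1)$.

\begin{lemma}\label{lem:local}
The following estimates hold.
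\begin{enumerate}
\item For $r\leq1$, $\phi^2\leq CI(1)$ and
$r^2\sum_i\phi_i'^2\leq CI(1)\,r^\gamma$. For $r\geq1$,
$r\sum_i(\phi_i^2+\phi_i'^2)\leq CI(0)$. Moreover $I(0)\leq CI(1)$.
\item $\int_0^\infty r^2(K-V)\,dr\leq CI(0)$.
\item $c\,\nu\leq\hat m\leq C\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the inequalities are additive in $i$. So we consider one eigenfunction and
omit the index.

1. Let $r_0\leq\min(1,s_0/\mu)$. Suppose first that $\ell\geq1$, so that
$s_0\leq W\leq L+1$ on $(0,r_0]$. The function $\zeta=P\phi'/(r\phi)$ tends to
$s\ell$ as $r\to0$, by Lemma \ref{lem:centre}, and solves
\[
r\zeta'=W-\zeta-\frac{\s}{a}\,\zeta^2.
\]
The right hand side is positive at $\zeta=s_0^2/2$ and negative at $\zeta=L+1$.
Thus $\zeta$ stays between these two values, and $\gamma/2\leq r\phi'/\phi\leq C$
on $(0,r_0]$.

If $\ell=0$, then $P\phi'=\int_0^rW\phi$, whence
\begin{equation}\label{eq:l0}
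|\phi'(r)|\leq Cr\max_{[0,r_0]}|\phi|\qquad\text{for }r\leq r_0.
\end{equation}
For $r_0$ small this gives $\max_{[0,r_0]}|\phi|\leq2|\phi(r_0)|$. In both cases,
\[
\phi^2\leq C\phi(r_0)^2,\qquad r^2\phi'^2\leq Cr^\gamma\phi(r_0)^2\qquad
\text{on }(0,r_0].
\]
On $[r_0,\infty)$ the vector $(\phi,a\phi'/\s)$ solves a linear system with
bounded coefficients. So its norm changes at most by a constant factor on each
unit interval. Combining this with Caccioppoli's inequality we obtain
\begin{equation}\label{eq:unit}
\phi(r)^2+\phi'(r)^2\leq C\int_r^{r+1}\phi^2\qquad\text{for }r\geq r_0.
\end{equation}
The pointwise bounds follow, and then
$I(0)\leq I(1)+\int_0^1r\phi^2\leq CI(1)$.

2. Fix $r>0$ and let $\Gamma=r^2(\om^2/a(r)-\mu^2)$. Suppose $\Gamma>4L$. Since
$a$ is non decreasing, on $[r/2,r]$ we have $-W\geq s_0(\Gamma/4-L)$ and
$P\leq r^2/s_0$. As $\phi$ has only $n$ zeros, Sturm's comparison theorem gives
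$\Gamma\leq C$. Therefore $r^2(K-V)\leq C\phi^2$ everywhere. By the first part,
$\int_0^\infty\phi^2\leq CI(0)$.

3. The upper bound is clear. The function
$\s r^2(K-V)=\s r^2(\om^2/a-\mu^2)\phi^2$ is first non negative and then non
positive. Its integral over $(0,\infty)$ equals
$\int_0^\infty(P\phi'^2+\s L\phi^2)>0$. Hence its integral over $(0,r)$ is non
negative for every $r$, and $\hat m\geq\int_0^r\s\xi^2K\geq c\,\nu$.
\end{proof}

In particular $F$ and $H$ are non negative and integrable, and
\begin{equation}\label{eq:FH}
cI(r)\leq\int_r^\infty F\leq CI(r),\qquad\int_0^\infty H\geq cI(0).
\end{equation}
We can then define the profiles of the rebuilt metric, and a coupling constant:
\[
\hat f(r)=\frac{\int_r^\infty F}{\int_0^\infty F},\qquad
\hat h(r)=\frac{\int_r^\infty H}{\int_0^\infty H},\qquad
\kappa=\frac{1-s^2}{\int_0^\infty F}.
\]

\begin{lemma}\label{lem:envelope}
We have $\hat f(r)\geq c/(1+r)$ and
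$|\hat f'(r)|+|\hat h'(r)|\leq C\max(r^{\gamma-1},1)$.
\end{lemma}

\begin{proof}
Since $\max(r,\xi)\leq(1+r)\max(1,\xi)$, we have
$I(r)\geq I(1)/(1+r)\geq cI(0)/(1+r)$. With \eqref{eq:FH}, this proves the first
claim. By Lemma \ref{lem:local} and the inequality $\nu(r)\leq rI(0)$,
\begin{equation}\label{eq:domin}
F\leq CI(0)\min(r,1/r),\qquad H\leq CI(0)\max(r^{\gamma-1},1).
\end{equation}
The second claim follows from \eqref{eq:FH}.
\end{proof}

Thanks to this lemma we can fix $c_0$ and $\Lambda$, depending only on $s_0$, $k$
and the $\mu_i,\ell_i,n_i$, in such a way that
\[
(\hat f,\hat h)\in\X\qquad\text{for all }s\in[s_0,1)\text{ and }(f,h)\in\X.
\]
In the next two lemmas $s_0\leq s\leq s_1<1$, $\delta$ is as in \eqref{eq:gap},
and the constants $c',C'$ may also depend on $s_1$.

\begin{lemma}\label{lem:tail}
If $R\geq1$ and $f(R)\leq\delta$, then $\hat f(r)+\hat h(r)\leq C'R/r$ for
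$r\geq R$. Moreover, for every $(f,h)\in\X$, the functions $\phi_i$ and $\phi_i'$
decay exponentially.
\end{lemma}

\begin{proof}
On $[R,\infty)$ we have $a\geq1-\delta$, so that $W_i\geq s_0\delta\mu_i^2r^2$ by
\eqref{eq:gap}. The function
\[
E(r)=\int_r^\infty(P\phi_i'^2+W_i\phi_i^2)=-P\phi_i\phi_i'(r)
\]
then satisfies $E\leq-C'E'$ on $[R,\infty)$. By Lemma \ref{lem:local},
$E(R)\leq CRI(0)$. It follows that
\[
\int_r^\infty\xi^2(\phi_i^2+\phi_i'^2)\,d\xi\leq C'RI(0)\,e^{-c'(r-R)}\qquad
\text{for }r\geq R.
\]
Since $\nu(R)\leq RI(0)$, we also have $\nu(\infty)\leq C'RI(0)$. The bounds on
$\hat f$ and $\hat h$ now follow from \eqref{eq:FH}. For the last statement,
choose $R$ large and use \eqref{eq:unit}.
\end{proof}

The following virial estimate prevents the matter from escaping to infinity.

\begin{lemma}\label{lem:virial}
If $f=\theta\hat f+(1-\theta)f_0$ for some $\theta\in[0,1]$, then
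$f(r)\leq C'r^{-1/2}$.
\end{lemma}

\begin{proof}
The function $a$ is of class $C^1$ on $(0,\infty)$, and
\[
a'\geq\theta\kappa F\geq\frac{c'\,\theta\,\nu}{r^2I(0)}.
\]
From \eqref{eq:cons} we obtain
\[
(r^3p)'=r^2\big[3(K-V)-G-S\big]-r^3(K+G)\,\frac{a'}{a}.
\]
By Lemmas \ref{lem:local} and \ref{lem:tail}, $r^3p$ vanishes at $0$ and at
infinity. Hence $\int_0^\infty r^3Ka'/a\leq CI(0)$, by the second part of Lemma
\ref{lem:local}. Since $K\geq c\,\phi^2$, we deduce that
\[
\frac{\theta}{2}\int_0^\infty\frac{\nu^2}{r^2}\,dr
 =\theta\int_0^\infty r\nu\phi^2\,dr\leq C'I(0)^2,
\]
where the equality is an integration by parts. By the Cauchy--Schwarz
inequality, $\theta I(r)\leq C'I(0)\,r^{-1/2}$. We conclude using \eqref{eq:FH}
and $f_0\leq r^{-1/2}$.
\end{proof}

\begin{prop}\label{prop:star}
Assume that $(\hat f,\hat h)=(f,h)$, and that each $\phi_i$ is positive near
$r=0$. Then $(a,A,\om_i,\sqrt\kappa\,\phi_i)$ is a monotone star with
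$a(0)=s^2$.
\end{prop}

\begin{proof}
Let $\kappa'=(1-s)/\int_0^\infty H$. By assumption $a'=\kappa F$ and
$\s'=\kappa'H$. This means that $m=\kappa\hat m$ and $A\s'/\s=\kappa'r(K+G)$, so
that \eqref{eq:bianchi} becomes
\[
D'=(\kappa-\kappa')\,r(K+G)\Big(2+\frac{ra'}{a}\Big).
\]
Both as $r\to0$ and as $r\to\infty$ we have $A\to1$, $ra'\to0$ and $r^2p\to0$,
by Lemmas \ref{lem:centre}, \ref{lem:local} and \ref{lem:tail}. Thus $D$ vanishes
at both ends. Since $a'\geq0$, this forces $\kappa=\kappa'$ and $D\equiv0$.
After replacing $\phi_i$ with $\sqrt\kappa\,\phi_i$, we have \eqref{eq:e2} and
\eqref{eq:two}, and therefore \eqref{eq:e1}. The solution is smooth for $r>0$,
and conditions 2 and 3 of Definition \ref{def:star} hold.

It remains to prove smoothness at the centre. Set
\[
z=r^2,\qquad v_i=\frac{\phi_i}{r^{\ell_i}},\qquad u_i=\frac{v_i'}{r},\qquad
B=\frac{1-A}{r^2},\qquad\varrho=K+G+V+S.
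\]
Using \eqref{eq:e1} and \eqref{eq:e2}, we can write \eqref{eq:kg} as
$(r^{2\ell_i+2}v_i')'=r^{2\ell_i+2}\mathcal R_i$, where
\[
\mathcal R_i=\frac1A\Big[(V+S-B)(\ell_iv_i+zu_i)
 +\Big(L_iB+\mu_i^2-\frac{\om_i^2}{a}\Big)v_i\Big].
\]
By Lemma \ref{lem:centre}, $v_i$ is continuous at $0$ and $zu_i\to0$. As
functions of $z$, our unknowns satisfy
\begin{gather}
B(z)=\int_0^1t^2\varrho(t^2z)\,dt,\qquad
u_i(z)=\int_0^1t^{2\ell_i+2}\,\mathcal R_i(t^2z)\,dt,\label{eq:mean}\\
2\partial_zv_i=u_i,\qquad2\partial_za=\frac{a}{A}\,(B+p),\notag\\
2\partial_z(zB)=\varrho-B,\qquad
2\partial_z(zu_i)=\mathcal R_i-(2\ell_i+1)u_i.\notag
\end{gather}
Here $\varrho$ and $p$ are smooth functions of $z$, $a$, $zB$, $v_i$, $zu_i$ and
$zu_i^2$, while $\mathcal R_i$ depends smoothly on these variables and on $B$.
The term $zu_i^2$ is needed only when $\ell_i=0$, and then it tends to zero by
\eqref{eq:l0}. Hence $\varrho$, $B$, $\mathcal R_i$ and $u_i$ are, in this order,
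continuous at $z=0$.

Suppose that $a,v_i,u_i,B\in C^j[0,1]$. The four differential equations show
that $a$, $v_i$, $zB$ and $zu_i$ are in $C^{j+1}$. So is $zu_i^2$, because
$\partial_z(zu_i^2)=2u_i\,\partial_z(zu_i)-u_i^2$. Thus $\varrho\in C^{j+1}$. By
\eqref{eq:mean} the same holds for $B$, then for $\mathcal R_i$, and finally for
$u_i$. The proof is completed by induction.
\end{proof}

\section{Estimates uniform in the redshift}

In this section we consider an arbitrary monotone star. By \eqref{eq:e1},
$N=\sqrt A$ takes values in $(0,1]$. As in the analysis of the
Einstein--Yang--Mills equations in \cite{bfm}, we use the variable
$\tau\in\R$ defined by $dr=rN\,d\tau$, with $\tau=0$ at $r=1$. A dot denotes
$d/d\tau$. We put
\[
w=\frac{\dot a}{2a}\geq0,\qquad x_i=\dot\phi_i,\qquad
y_i=\frac{r\om_i\phi_i}{\sqrt a},\qquad\Pi_i=(L_i+\mu_i^2r^2)\phi_i^2,
\]
and $\Pi=\sum_i\Pi_i$. Then $m=r\sqrt a\,w$, and equations \eqref{eq:e2},
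\eqref{eq:two} and \eqref{eq:kg} give
\begin{gather}
N^2+2Nw=1+|x|^2+|y|^2-\Pi,\label{eq:t1}\\
\dot N=Nw-|x|^2-|y|^2=1-N^2-Nw-\Pi,\label{eq:t2}\\
\dot w+(N+w)w=2|y|^2-r^2V,\label{eq:t3}\\
\ddot\phi_i+(N+w)\dot\phi_i
 =\Big(L_i+\mu_i^2r^2-\frac{\om_i^2r^2}{a}\Big)\phi_i.\label{eq:t4}
\end{gather}
As $\tau\to-\infty$, both $w$ and $1-N$ are $O(r^2)$.

\begin{lemma}\label{lem:N0}
We have $w\leq7$ and $N\geq N_0$, where $N_0>0$ is an absolute constant.
\end{lemma}

\begin{proof}
By \eqref{eq:t1}, $|y|^2-\Pi\leq2w$. Hence \eqref{eq:t2} and \eqref{eq:t3} give
\[
\frac{d}{d\tau}(w+2N)\leq-w^2+2|y|^2+2-2\Pi\leq-w^2+4w+2,
\]
which is negative when $w\geq5$. Since $w+2N\to2$ as $\tau\to-\infty$, we obtain
$w+2N\leq7$.

In the rest of this proof all constants are absolute. Fix $\tau_0$, and let
$\varepsilon=N(\tau_0)$ and $J=[\tau_0,\tau_0+1]$. Since $\dot N\leq7N$, we have
$N\leq e^7\varepsilon$ on $J$. Integrating \eqref{eq:t2}, and then using
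\eqref{eq:t1}, we find
\begin{equation}\label{eq:small}
\int_J(|x|^2+|y|^2)\leq C\varepsilon,\qquad\int_J\Pi\leq C,\qquad
\Pi\geq1-C\varepsilon\ \text{ on }J.
\end{equation}
Let $\chi\in C_c^\infty(J)$ be a translate of a fixed non negative function with
integral one.

If $\ell_i=0$, then \eqref{eq:cons} reads
$p_i'=-4G_i/r-(K_i+G_i)a'/a\leq0$. As $p_i$ vanishes at infinity, it is non
negative. In other words, $\Pi_i\leq x_i^2+y_i^2$.

If $\ell_i\geq1$, then $\phi_i^2\leq\Pi_i$. Testing \eqref{eq:t4} with
$\chi\phi_i$ we obtain
\[
\int_J\chi\Pi_i=\int_J\chi\,(y_i^2-x_i^2)
 +\int_J\big(\chi(N+w)-\dot\chi\big)\phi_ix_i.
\]
We sum over $i$ and use \eqref{eq:small} with the Cauchy--Schwarz inequality. The
result is
\[
1-C\varepsilon\leq\int_J\chi\Pi\leq C\varepsilon+C\sqrt\varepsilon,
\]
which bounds $\varepsilon$ from below.
\end{proof}

In the next two lemmas the constants depend only on $k$ and the
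$\mu_i,\ell_i,n_i$. Values of $a$ always refer to the variable $r$.

\begin{lemma}\label{lem:outer}
We have $\om_i^2/a\leq\mu_i^2+C/r^2$ for all $r>0$, and $a(1)\geq c$.
\end{lemma}

\begin{proof}
Suppose that $r^2(\om_i^2/a-\mu_i^2)$ takes the value $\Gamma>0$ at $\tau_0$.
Since $a$ is non decreasing and $\dot r\leq r$, this function is at least
$e^{-2}\Gamma$ on $[\tau_0-1,\tau_0]$. The coefficient $N+w$ in \eqref{eq:t4}
lies in $[0,8]$, and $\phi_i$ has $n_i$ zeros. So $\Gamma\leq C$, by Sturm's
comparison theorem.

With this $C$, choose $\lambda>1$ such that $2(\mu_i^2+C)\leq\lambda\mu_i^2$ for
all $i$. If $\lambda a(1)\geq1$ there is nothing more to prove. Otherwise, take
$r_1>1$ with $a(r_1)=\lambda a(1)$. For $r\geq r_1$ we have
$2\om_i^2/a\leq\mu_i^2$, and hence $m'\leq0$ by \eqref{eq:two}. Since
$(\sqrt a)'=m/(r^2N)$,
\[
1-\sqrt{a(r_1)}\leq\frac{m(r_1)}{N_0r_1}\leq\frac{7}{N_0}\sqrt{a(r_1)}.
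\]
This bounds $a(r_1)$, and thus $a(1)$, from below.
\end{proof}

\begin{lemma}\label{lem:inner}
We have $\log\big(a(1)/a(0)\big)\leq C|b|^2$.
\end{lemma}

\begin{proof}
We work on $\tau\leq0$. Unless otherwise indicated, integrals are taken in the
variable $\tau$, from $-\infty$ to the current point. We set $\Theta=\int(1-N)$,
and note that $\int r^2\leq r^2/(2N_0)$. In the first two steps we omit the index
$i$.

\emph{Step 1.} Let $g_*$ be the solution of \eqref{eq:t4} with $\om=0$ given by
Lemma \ref{lem:centre}. It is positive and increasing. The function
$\beta=\dot g_*/g_*$ tends to $\ell$ at $-\infty$, and solves
\[
\dot\beta=L+\mu^2r^2-\beta^2-(N+w)\beta.
\]
Thus $0\leq\beta\leq\ell+1+\mu$. Moreover, $\eta=\beta-\ell$ satisfies
\[
\dot\eta\leq\mu^2r^2+\ell(1-N)-(\beta+\ell+N)\,\eta,
\]
so that $N_0\int\eta^+\leq C+\ell\Theta$. The derivative of $\log(g_*/r^\ell)$ is
$\eta+\ell(1-N)$. Therefore
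\begin{equation}\label{eq:g}
g_*\leq Cr^{\ell}e^{C\ell\Theta}.
\end{equation}

\emph{Step 2.} The quotient $u=\phi/g_*$ solves
\[
\ddot u+d\,\dot u+\Omega u=0,\qquad d=N+w+2\beta,\qquad
\Omega=\frac{\om^2r^2}{a},
\]
with $u\to b$ and $\dot u\to0$ at $-\infty$. By Lemmas \ref{lem:N0} and
\ref{lem:outer}, $N_0\leq d\leq C$ and $0\leq\Omega\leq C$. We claim that
\begin{equation}\label{eq:u}
|u|\leq Cb,\qquad\int_{-\infty}^0\Omega u^2\leq Cb^2.
\end{equation}
The zeros of $u$ divide $(-\infty,0]$ into at most $n+1$ intervals. Let $J$ be one
of them, on which, say, $u\geq0$. Let $E$ be the value of $|u|+|\dot u|$ at its
left endpoint $\tau_0$, with $E=b$ if $\tau_0=-\infty$.

On $J$ we have $\ddot u+d\,\dot u\leq0$. Hence $u$ first increases and then
decreases, and $\dot u\leq Ee^{-N_0(\tau-\tau_0)}$ (if $\tau_0=-\infty$, then
$\dot u\leq0$). So $\sup_Ju+\int_J|\dot u|\leq CE$. The equation now gives
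$|\dot u|\leq E+N_0^{-1}\sup_J\Omega u\leq CE$. Integrating it over $J$, we also
get $\int_J\Omega u\leq CE$. The claim follows by induction on the intervals.

\emph{Step 3.} We have $y_i^2=\Omega u^2g_*^2$, and $\Theta$ is non decreasing. So
\eqref{eq:g} and \eqref{eq:u} yield
\[
\int|y|^2+\int\Pi\leq C|b|^2\big(1+r^2e^{C\Theta}\big).
\]
Integrating \eqref{eq:t3} and \eqref{eq:t2}, we find
\[
N_0\int w\leq2\int|y|^2,\qquad\Theta\leq\int(1-N^2)\leq\int w+\int\Pi.
\]
Altogether, for some constant $C_1$,
\[
\Theta+\int w\leq C_1|b|^2\big(1+r^2e^{C_1\Theta}\big).
\]
Let $r_*=\exp(-\frac32C_1^2|b|^2)$. If $r\leq r_*$ and $\Theta\leq3C_1|b|^2$, the
right hand side is at most $2C_1|b|^2$. Since $\Theta\to0$ at $-\infty$, by
continuity $\Theta+\int w\leq2C_1|b|^2$ for all $r\leq r_*$. On $[r_*,1]$ we use
Lemma \ref{lem:N0}, and obtain
\[
\frac12\log\frac{a(1)}{a(0)}=\int_{-\infty}^0w
 \leq2C_1|b|^2+\frac{7}{N_0}\log\frac1{r_*}\leq C|b|^2.\qedhere
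\]
\end{proof}

\section{Proof of the main results}

Both existence theorems follow from the next lemma, in which we return to the
notation of Section \ref{sec:bdd}. Its proof is the usual cut--off argument for
the Leray--Schauder alternative.

\begin{lemma}\label{lem:fixed}
Let $s_0\leq s_1<1$ and $\mathcal Y=[s_0,s_1]\times\X$. Assume that the
eigenfunctions $\phi_i\in H^1_r$ are normalized so as to depend continuously on
$(s,f,h)\in\mathcal Y$, and let $\Sigma:\mathcal Y\to[s_0,s_1]$ be continuous.
Then there is a point of $\mathcal Y$ at which
\[
\Sigma=s,\qquad\hat f=f,\qquad\hat h=h.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:domin}, the integrals of $F$ and $H$ near $r=0$ are small, locally
uniformly on $\mathcal Y$. Away from $r=0$ they are controlled by the $H^1_r$
norms of the $\phi_i$. Hence $F$ and $H$ depend continuously on $(s,f,h)$ in
$L^1(0,\infty)$. It follows that $\hat f$, $\hat h$ and $\kappa$ are continuous
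on $\mathcal Y$.

Choose $R\geq1$ with $C'R^{-1/2}\leq\delta/2$, where $C'$ is the constant of Lemma
\ref{lem:virial}. Define
\[
\theta=\min\Big\{1,\Big(2-\frac{2f(R)}{\delta}\Big)^+\Big\},\qquad
T(s,f,h)=\big(\Sigma,\ \theta\hat f+(1-\theta)f_0,\
 \theta\hat h+(1-\theta)f_0\big).
\]
The map $T$ is continuous and sends the closed convex set $\mathcal Y$ into
itself. Where $\theta>0$ we have $f(R)<\delta$. By Lemmas \ref{lem:envelope} and
\ref{lem:tail}, the corresponding pairs $(\hat f,\hat h)$ are equicontinuous and
tend to zero at infinity uniformly. Thus $T(\mathcal Y)$ is relatively compact,
and Schauder's theorem provides a fixed point. At this point Lemma
\ref{lem:virial} gives $f(R)\leq\delta/2$, that is, $\theta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:bounds}]
The first estimate is contained in Lemma \ref{lem:N0}. The second one follows
from Lemmas \ref{lem:outer} and \ref{lem:inner}.
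\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:red}]
Let $\bar s$ be the prescribed value of $s$, and take $s_0=\min(\bar s,1/2)$,
$s_1=\bar s$ and $\Sigma\equiv\bar s$. We normalize $\phi_i$ by requiring that it
be positive near $r=0$ and that
\[
\om_i\int_0^\infty\frac{\s r^2}{a}\,\phi_i^2\,dr=q_i.
\]
This choice is continuous, by Lemmas \ref{lem:centre} and \ref{lem:eigen}. Lemma
\ref{lem:fixed} and Proposition \ref{prop:star} give a monotone star with
$a(0)=\bar s^2$ and $Q_i=\kappa q_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:ampl}]
We first choose $s_0\in(0,1/2]$ such that
\begin{equation}\label{eq:s0}
\log\frac1{s_0}>C_0(1+|b|^2),
\end{equation}
with $C_0$ as in Theorem \ref{teo:bounds}. This determines $\X$. We normalize the
eigenfunctions by $\phi_i=b_i\psi_i$, where $\psi_i$ is given by Lemma
\ref{lem:centre}. By that lemma there is $r_1>0$, independent of $s\in[s_0,1)$
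and $(f,h)\in\X$, such that $\psi_i\geq r^{\ell_i}/2$ on $(0,r_1]$. Since
$\psi_i(r_1)$ is continuous and positive, the normalization is continuous in
$H^1_r$. Moreover $I(0)\geq c|b|^2$, so that by \eqref{eq:FH}
\[
\kappa\leq\frac{C(1-s^2)}{|b|^2}.
\]
We can therefore choose $s_1\in(s_0,1)$ such that $\kappa<1$ whenever $s=s_1$.

Now we apply Lemma \ref{lem:fixed} with
\[
\Sigma=\max\big\{s_0,\min\{s_1,\kappa s\}\big\}.
\]
By Proposition \ref{prop:star} we obtain a monotone star with $a(0)=s^2$ and
amplitudes $\sqrt\kappa\,b$, where $\Sigma=s$. If $\kappa>1$, the equality
$\Sigma=s$ forces $s=s_1$, against the choice of $s_1$. If $\kappa<1$, it forces
$s=s_0$, and then Theorem \ref{teo:bounds} contradicts \eqref{eq:s0}. Hence
$\kappa=1$.
\end{proof}

\begin{rem}
Our method does not give uniqueness, and we do not know whether every star is
monotone. The absence of self--interaction and of electric charge is used in an
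essential way. It makes $\om_i^2/a-\mu_i^2$, which determines the sign of
$K_i-V_i$, a monotone function of $r$. This is what gives the positivity of
$\hat m$ in Lemma \ref{lem:local}, and it is also needed in the Sturm
comparisons.
\end{rem}

\end{document}
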